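# Diffraction-Limited Entangled Ghost Imaging with Thick Crystals and Slow Detectors

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We show that the resolution of ghost imaging with position-correlated photon pairs can be made independent of the length of the down-conversion crystal, with slow detectors and without loss of coincidence rate. A linearly chirped crystal followed by a passive chromatic phase corrector has the point spread function of a thin crystal and the pair rate of a thick one. The coincidence rate divided by the resolution area then grows linearly with crystal length, and approaches the largest value that the aperture allows. For a uniform crystal we prove that the same quantity grows at most as the cube of the logarithm of the length, for all passive shift-invariant optics and arbitrarily fast detectors.

## 1. INTRODUCTION

We examine the trade-off between resolution and count rate in ghost imaging with photon pairs from spontaneous parametric down conversion (SPDC). Reintjes and Bashkansky [1] found that slow detectors restrict a type II ghost image to the resolution supported by a single frequency pair. They predicted a sharper image for detectors faster than the biphoton coherence time. We first bound everything that fast detectors can achieve with a uniform crystal, allowing arbitrary passive shift-invariant optics and arbitrary use of the arrival times. We then give an arrangement with slow detectors that exceeds this bound by a factor that grows without limit with the crystal length. It discards no pairs, and its transfer function approaches the diffraction limit at all spatial frequencies at once.

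## 2. ENTANGLED GHOST IMAGING

The geometry is the position-correlated form of entangled ghost imaging [2]. A monochromatic pump drives low-gain SPDC in a crystal of length $L$. The idler is relayed onto a thin object with intensity transmission $T$, directly behind which is a bucket detector. The signal is relayed onto a camera. Coordinates are referred to unit magnification. The optics accept transverse wave vectors in a disc $\mathcal K$ of radius $K=2\pi NA/\lambda$. The pump is a plane wave until Section 4.2.

The resolution of a ghost image is limited by the width of the pair correlation [3]. For position correlations this width is of order $\sqrt{\lambda L}$ [4], a dependence that has been measured in imaging with undetected light [5]. Birefringent walk-off broadens it further [1]. A recent experiment with a 20 mm crystal takes this width as its fundamental limit, and notes that a longer crystal would buy rate at the expense of resolution [6]. Optimized spectral filters are calculated to narrow it by about 10 to 12% [7]. Very thin crystals reach the diffraction limit [8,9], but give up the interaction length. The aim here is to keep both.

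## 2.1 PHASE MATCHING

Let the signal have transverse wave vector $\kappa$ and frequency detuning $\Omega$, so that the idler has $-\kappa$ and $-\Omega$. In the paraxial approximation, and to first order in the detuning, the longitudinal phase mismatch is

$$u=D\Omega+v(\kappa),\qquad v(\kappa)=\rho\cdot\kappa+\beta|\kappa|^2,\qquad \beta=\frac1{2k_s}+\frac1{2k_i}. \tag{1}$$

This is Eq. 9 of Ref. 1 with the detuning term written out. The vector $\rho$ is the relative walk-off angle, and $D$ is the difference of the inverse group velocities. We assume $D\ne0$, as is usual in type II or nondegenerate SPDC, and choose the sign of $\Omega$ so that $D>0$.

The phase matching function is

$$G(u)=\int_{-L/2}^{L/2}g(z)e^{iuz}\,dz,\qquad |g|\le1,\qquad \int\frac{du}{2\pi}|G|^2=\int|g|^2dz\le L. \tag{2}$$

Here $g$ is the normalized nonlinear coefficient. In a poled crystal it is the complex envelope of the resonant grating harmonic. We call the crystal *uniform* when $g=1$, which covers both bulk and periodically poled crystals. A slow variation of the poling period changes the phase of $g$ and leaves $|g|=1$.

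## 2.2 GHOST IMAGING

Passive, time-independent, shift-invariant optics ahead of the object and the camera multiply the pair amplitude by a function $P(\kappa,\Omega)$ with $|P|\le1$. This includes all pupil masks, aberrations, spectral filters and dispersive elements. The choice $P=1$ describes ideal achromatic relays focused on the center of the crystal.

Write $[d\kappa]=d^2\kappa/(2\pi)^2$, $x=x_s-x_i$ and $t=t_s-t_i$. Apart from a constant fixed by the pump intensity and the material, the biphoton amplitude is

$$\psi(x,t)=\int\frac{d\Omega}{2\pi}\int_{\mathcal K}[d\kappa]\,P(\kappa,\Omega)\,G(u)\,e^{i\kappa\cdot x-i\Omega t}. \tag{3}$$

Let $H(x,t)$ be $|\psi|^2$ convolved in time with the probability distribution of the detector timing error. The coincidence density is $\int T(x_i)H(x_s-x_i,t)\,d^2x_i$. Slow detectors integrate over $t$, so their point spread function (PSF) is

$$h(x)=\int|\psi|^2dt=\int\frac{d\Omega}{2\pi}\left|\int_{\mathcal K}[d\kappa]\,PG\,e^{i\kappa\cdot x}\right|^2. \tag{4}$$

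By Parseval's theorem and Eq. 2, the pair rate per unit area satisfies

$$R=\int h\,d^2x\le R_0\equiv\frac{mL}{D},\qquad m=\int_{\mathcal K}[d\kappa]=\frac{K^2}{4\pi}. \tag{5}$$

Equality holds whenever $|g|=|P|=1$.

Resolution can be bought by discarding pairs, so a fair comparison must include the rate. We use

$$Q=\int dt\,\max_xH(x,t),\qquad Q_{\rm slow}=\max_xh(x),\qquad Q_{\rm fast}=\int dt\,\max_x|\psi|^2. \tag{6}$$

The ratio $R/Q_{\rm slow}$ is the equivalent area of the PSF, which is $1/m$ for an Airy pattern. Thus $Q_{\rm slow}$ is the rate divided by the resolution area. If events are gated, or are displaced according to their delays, the peak of the resulting PSF is at most $Q$.

Timing error cannot increase $Q$, since the maximum of an average is at most the average of the maxima. The Cauchy–Schwarz inequality in $\kappa$ gives $Q_{\rm fast}\le mR$. Therefore, for every crystal profile and all optics,

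$$Q_{\rm slow}\le Q\le Q_{\rm fast}\le mR\le Q_0\equiv\frac{m^2L}{D}. \tag{7}$$

The ceiling $Q_0$ corresponds to a diffraction-limited image formed at the full pair rate.

The quantity $Q$ also limits deconvolution. Consider the object $T=T_0(1+\epsilon\cos q\cdot x)$. The Poisson-distributed coincidences carry Fisher information $T_0I(q)/2$ about $\epsilon$ at $\epsilon=0$, per unit area and time. Here $I(q)=\int dt\,|\hat H(q,t)|^2/\hat H(0,t)$, and the hat denotes the spatial Fourier transform. Summing over spatial frequencies gives

$$\mathcal I\equiv\int[dq]\,I(q)=\int dt\,\frac{\int H^2\,d^2x}{\int H\,d^2x}\le Q. \tag{8}$$

When $P$ depends only on $u$, changing the integration variable in Eq. 3 from $\Omega$ to $u$ factors the amplitude:

$$\psi(x,t)=\frac1D\,f\!\left(\frac tD\right)a\!\left(x,\frac tD\right),\qquad h(x)=\frac1D\int|f(z)|^2\,|a(x,z)|^2dz, \tag{9}$$

where

$$f(z)=\int\frac{du}{2\pi}\,PG\,e^{-iuz},\qquad a(x,z)=\int_{\mathcal K}[d\kappa]\,e^{i\kappa\cdot x+izv(\kappa)}. \tag{10}$$

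The function $a$ is the Airy amplitude, displaced by $-\rho z$ and defocused in proportion to $z$. For $P=1$ we have $f=g$, and Eq. 9 expresses the familiar correspondence between the delay of a pair and the depth at which it is born [10].

We will need a bound on $a$. For $z\neq0$, complete the square in Eq. 10 and use polar coordinates about the stationary point. Each ray meets the disc in at most one interval, on which $|\int e^{i\beta zr^2}r\,dr|\le1/(\beta|z|)$. Integrating over the angle gives $|a|\le1/(2\pi\beta|z|)$. Since also $|a|\le m$,

$$|a(x,z)|\le m\,\min\!\left(1,\frac{\ell}{|z|}\right),\qquad \ell=\frac{2}{\beta K^2}. \tag{11}$$

The length $\ell$ is a depth of focus. We measure the thickness of the crystal by $N=L/\ell$.

## 3. DETECTOR TIME RESOLUTION EFFECTS

We begin with a uniform crystal and $P=1$. According to Eq. 9, slow detectors superpose spots spread along a line of length $|\rho|L$, which accounts for the flat-topped PSF of Ref. 1. A coincidence gate of width $\tau<DL$ selects a slice of thickness $\tau/D$. The image sharpens, but both its PSF and its rate are then those of a crystal of that thickness.

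A better use of fast detectors is to keep every event and displace it by $\rho t/D$. This removes the walk-off, but leaves the defocus. Equations 9 and 11 give

$$Q_{\rm fast}\le\frac{m^2}{D}\int\min\!\left(1,\frac{\ell^2}{z^2}\right)dz=\frac4N\,Q_0\qquad(P=1). \tag{12}$$

We now show that no choice of $P$ improves on this by more than a logarithmic factor. The argument is a weighted form of the duality method used for Strichartz estimates [11].

Put $\Phi(x,z)=D\psi(x,Dz)$, so that

$$\Phi(x,z)=\int_{\mathcal K}[d\kappa]\int\frac{du}{2\pi}\,PG\,e^{i\kappa\cdot x+iz(v-u)},\qquad DQ_{\rm fast}=\int dz\,\max_x|\Phi|^2. \tag{13}$$

By duality, $DQ_{\rm fast}$ is the supremum of $|S|^2$, where $S=\int b(z)\Phi(X(z),z)\,dz$. The supremum is over measurable paths $X(z)$ and over bounded, compactly supported $b$ with $\int|b|^2dz=1$. Paths taking finitely many values suffice, because $\Phi$ is continuous in $x$. Parseval's theorem gives

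$$S=\int_{\mathcal K}[d\kappa]\int\frac{du}{2\pi}\,PG\,B,\qquad B(\kappa,u)=\int b(z)\,e^{i\kappa\cdot X(z)+iz(v-u)}dz. \tag{14}$$

Fix $0<\theta<1$. The Cauchy–Schwarz inequality with weight $|u|^\theta$, together with $|P|\le1$, eliminates the optics:

$$|S|^2\le m\,Y\int\frac{du}{2\pi}|u|^\theta|G|^2,\qquad Y=\int_{\mathcal K}[d\kappa]\int\frac{du}{2\pi}|u|^{-\theta}|B|^2. \tag{15}$$

The integral over $u$ in $Y$ is done with the standard transform

$$\int\frac{du}{2\pi}|u|^{-\theta}e^{-iuz}=c_\theta|z|^{\theta-1},\qquad c_\theta=\frac1\pi\Gamma(1-\theta)\sin\frac{\pi\theta}2.$$

The integral over $\kappa$ then reproduces the function $a$:

$$Y=c_\theta\iint b(z)\,b^*(z')\,|z-z'|^{\theta-1}\,a\big(X(z)-X(z'),\,z-z'\big)\,dz\,dz'. \tag{16}$$

Equation 11 holds for every $x$, so it eliminates the path. Using $|b(z)b(z')|\le\frac12(|b(z)|^2+|b(z')|^2)$, we find

$$Y\le c_\theta m\int|z|^{\theta-1}\min\!\left(1,\frac\ell{|z|}\right)dz=\frac{2c_\theta\,m\,\ell^\theta}{\theta(1-\theta)}.$$

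Hence, for every crystal profile,

$$\frac{Q_{\rm fast}}{Q_0}\le\frac{2c_\theta}{\theta(1-\theta)}\int\frac{du}{2\pi L}\,|u\ell|^\theta\,|G(u)|^2. \tag{17}$$

For a uniform crystal, $|G|^2=2(1-\cos uL)/u^2$. An integration by parts gives

$$\int_0^\infty(1-\cos y)\,y^{\theta-2}dy=\frac{\Gamma(\theta)\sin(\pi\theta/2)}{1-\theta}.$$

With $\Gamma(\theta)\Gamma(1-\theta)=\pi/\sin\pi\theta$, Eq. 17 becomes

$$\frac{Q_{\rm fast}}{Q_0}\le\frac{2\tan(\pi\theta/2)}{\pi\theta(1-\theta)^2}\,N^{-\theta}\le\frac{N^{-\theta}}{(1-\theta)^3}. \tag{18}$$

The last step uses $\sin(\pi\theta/2)\le\pi\theta/2$ and $\cos(\pi\theta/2)\ge1-\theta$. For $N>e^3$ we choose $\theta=1-3/\ln N$ and obtain

$$\boxed{\,Q\le\frac{Q_0}{N}\left(\frac{e\ln N}{3}\right)^3=\frac{m^2\ell}{D}\left(\frac e3\ln\frac L\ell\right)^3.} \tag{19}$$

Equation 19 holds for a uniform crystal with any walk-off, any $P(\kappa,\Omega)$ and any detector speed. By Eq. 8 it also bounds the total Fisher information.

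The bound is tight apart from the logarithms. For $\rho=0$ and $P=1$ we have $|a(0,z)|=m\,|{\rm sinc}(z/\ell)|$, where ${\rm sinc}\,y=\sin y/y$. Equation 9 then gives $h(0)\simeq\pi Q_0/N$ for large $N$.

## 4. CHIRP AND SPECTRAL BANDWIDTH EFFECTS

We now return to slow detectors and show that they can approach $Q_0$. Let the grating wave vector vary linearly along the crystal over a total range $W$, and place a lossless phase corrector in the signal arm:

$$g(z)=e^{-i\alpha z^2/2},\qquad P=e^{-iu^2/2\alpha},\qquad \alpha=\frac WL. \tag{20}$$

The pairing of a chirp with a quadratic phase comes from radar [12]. Harris applied it to the temporal compression of biphotons [13], which was later demonstrated [14]. In that work the correction is a function of frequency alone, and so drops out of Eq. 4. Here it is quadratic in the full mismatch $u(\kappa,\Omega)$.

Completing the square gives

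$$F(u)\equiv PG=\int_{-L/2}^{L/2}e^{-i(u-\alpha z')^2/2\alpha}\,dz'. \tag{21}$$

We insert this in Eq. 10 and put $u=\alpha z'+y$. The integral over $z'$ is $L\,{\rm sinc}(Wz/2)$. The Fresnel integral over $y$, including the factor $1/2\pi$, is $\sqrt{\alpha/2\pi}\,e^{i\alpha z^2/2-i\pi/4}$. Thus

$$f(z)=\sqrt{\frac{LW}{2\pi}}\;e^{i\alpha z^2/2-i\pi/4}\,{\rm sinc}\frac{Wz}2. \tag{22}$$

The corrected source is equivalent to a crystal of effective thickness $2\pi/W$ whose squared nonlinearity is enhanced by $LW/2\pi$. No stationary phase approximation is involved.

The Fourier transform of $|f|^2$ is the triangle $L(1-|s|/W)_+$, where $y_+=\max(y,0)$. Equation 9 therefore gives the PSF

$$\boxed{\,h(x)=\frac LD\int_{\mathcal K}[d\kappa]\int_{\mathcal K}[d\kappa']\,e^{i(\kappa-\kappa')\cdot x}\left(1-\frac{|v(\kappa)-v(\kappa')|}{W}\right)_{\!+}.} \tag{23}$$

The crystal length appears only as an overall factor. The shape of the PSF is independent of $L$, and the rate is exactly $R_0$.

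Let $V=\max_{\mathcal K}v-\min_{\mathcal K}v$, which is at most $2|\rho|K+\beta K^2$. Let $O(q)$ be the diffraction-limited transfer function, that is, the fractional overlap of two copies of $\mathcal K$ displaced by $q$. For $W\ge V$ the last factor in Eq. 23 lies between $1-V/W$ and 1. For every $q$ and every $L$, it follows that

$$\left(1-\frac VW\right)R_0\,O(q)\le\hat h(q)\le R_0\,O(q),\qquad Q_{\rm slow}\ge\left(1-\frac VW\right)Q_0. \tag{24}$$

This applies in both transverse directions, so the astigmatism reported in Ref. 1 is removed along with the defocus.

Without walk-off, $v$ is uniformly distributed on $[0,V]$ as $\kappa$ ranges over the disc, with $V=\beta K^2$. The mean of $|v(\kappa)-v(\kappa')|$ is then $V/3$, and

$$Q_{\rm slow}=\left(1-\frac{V}{3W}\right)Q_0\qquad(\rho=0,\ W\ge V). \tag{25}$$

Comparing Eqs. 19 and 24 at equal length, aperture and pump intensity gives, for $N>e^3$,

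$$\frac{Q\ (\text{chirped and corrected, slow detectors})}{Q\ (\text{uniform, any }P\text{, any detectors})}\ge\left(1-\frac VW\right)\frac{27\,N}{(e\ln N)^3}. \tag{26}$$

At fixed $W>V$ this ratio diverges with $L$. The gain is also a gain in information. Since $\hat h$ is supported on a disc of radius $2K$, the Cauchy–Schwarz inequality gives

$$\mathcal I=\frac1{R_0}\int[dq]\,\hat h^2\ge\frac{h(0)^2}{4mR_0}=\frac{Q_{\rm slow}^2}{4Q_0}.$$

This is proportional to $L$, whereas for a uniform crystal $\mathcal I$ is bounded by Eq. 19.

Both parts of Eq. 20 are needed. With $P=1$, the PSF in Eq. 9 depends only on $|g|^2$, so the chirp alone changes nothing. A corrector alone is subject to Eq. 19.

The corrector consists of ordinary aberrations, as the expansion of its phase shows:

$$\frac{u^2}{2\alpha}=\frac{D^2\Omega^2}{2\alpha}+\frac{D\Omega}{\alpha}\,\rho\cdot\kappa+\frac{D\Omega}{\alpha}\,\beta|\kappa|^2+\frac{v(\kappa)^2}{2\alpha}. \tag{27}$$

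The first term does not affect Eq. 4 and may be omitted, so the biphoton need not be compressed in time. The second is lateral color, as produced by a prism in a pupil plane. The third is axial color, as produced by a diffractive lens there. The fourth is a fixed phase plate, which for $\rho=0$ is pure spherical aberration.

## 4.1 FINITE BANDWIDTH AND DISPERSION

Equation 23 includes all frequencies, but a finite band is enough. For $|u|>W/2$, the phase in Eq. 21 has a monotonic derivative of magnitude at least $|u|-W/2$. An integration by parts then gives $|F|\le2/(|u|-W/2)$.

A suitably centered filter of width $(W+V+2\mu)/D$ removes only components with $|u|>W/2+\mu$. It therefore removes a fraction of at most $4/(\pi\mu L)$ of the pairs. Equation 4 is additive over frequencies, so by Eq. 7 the filter lowers $Q_{\rm slow}/Q_0$ by no more than the same amount. The required bandwidth does not grow with $L$.

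The linear growth of $Q_{\rm slow}$ does not depend on the expansion in Eq. 1. Let $u(\kappa,\Omega)$ be the exact mismatch, and use it in Eq. 20. Take a band over which $u$ covers $[-W/2,W/2]$ for every $\kappa$ in the aperture. Suppose that on this band $0<D_-\le\partial u/\partial\Omega\le D_+$, and that $u$ varies across the aperture by at most $V<W$.

Dropping the factor $e^{i\alpha z^2/2}$ from Eq. 22 replaces $F$ by a function $F_0$ that is constant on $|u|\le W/2$, with $|F_0|^2=2\pi L/W$, and zero elsewhere. The error is

$$\int\frac{du}{2\pi}|F-F_0|^2\le\frac{8L}{\pi W}\int\frac{\sin^2(\alpha z^2/4)}{z^2}\,dz=\frac{4L}{\sqrt{\pi WL}}. \tag{28}$$

The function $F_0$ fills the whole aperture over a frequency interval of length at least $(W-V)/D_+$. We apply the triangle inequality to Eq. 4 at $x=0$, and bound the contribution of $F-F_0$ by the Cauchy–Schwarz inequality in $\kappa$. The result is

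$$\sqrt{Q_{\rm slow}}\ge m\sqrt L\left[\sqrt{\frac{1-V/W}{D_+}}-\frac{2}{(\pi WL)^{1/4}\sqrt{D_-}}\right]. \tag{29}$$

The bracket tends to a positive constant as $L$ increases.

The same two inequalities give a tolerance for the corrector. Suppose that its phase error, apart from a function of $\Omega$, is at most $\delta$. The amplitude then changes by at most $\delta|F|$, and $\sqrt{Q_{\rm slow}/Q_0}$ falls by at most $\delta$.

## 4.2 PUMP ANGULAR SPREAD

A pump of finite width or finite spatial coherence contains a range of transverse wave vectors $p=\kappa_s+\kappa_i$. Each contributes an amplitude $e^{ip\cdot x_i}\psi_p(x,t)$. By Parseval's theorem in $x_i$, the field-averaged PSF is the average of the plane-wave PSFs $h_p$ over the angular power spectrum of the pump. This is true whether or not the components are mutually coherent.

We take a crystal without walk-off, with the aperture stop in the signal arm. The mismatch is

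$$u=D\Omega+\frac{|\kappa_s|^2}{2k_s}+\frac{|\kappa_i|^2}{2k_i}-\gamma,\qquad\gamma=\frac{|p|^2}{2k_p}\le\frac{\beta|p|^2}2. \tag{30}$$

Correcting both photons from one arm relies on their momentum correlation, as in nonlocal aberration cancellation [15]. To relax this requirement we share the corrector between the arms. For $j=s,i$, define $w_j=1/(2\beta k_j)$ and $u_j=D\Omega+\beta|\kappa_j|^2$, and apply the factor $\exp(-iw_ju_j^2/2\alpha)$ in arm $j$. Since $w_s+w_i=1$ and $w_su_s+w_iu_i=u+\gamma$,

$$w_su_s^2+w_iu_i^2=(u+\gamma)^2+w_sw_i\beta^2\big(|\kappa_s|^2-|\kappa_i|^2\big)^2. \tag{31}$$

At fixed $p$, Eq. 30 has the form $u=D\Omega+\beta|\kappa_s-w_ip|^2+\text{const}$. Its variation across the aperture is at most $V_p=\beta(K+|p|)^2$. The total corrector phase equals $u^2/2\alpha$, plus a function of $\Omega$, plus

$$\varphi(\kappa_s)=\frac{2\gamma\beta|\kappa_s-w_ip|^2+w_sw_i\beta^2\big(|\kappa_s|^2-|\kappa_i|^2\big)^2}{2\alpha}.$$

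Using $w_sw_i\le1/4$ and $\big||\kappa_s|^2-|\kappa_i|^2\big|\le2|p|(K+|p|)$, we obtain

$$0\le\varphi\le\delta_p\equiv\frac{\beta|p|^2LV_p}{W}.$$

At $x=0$ this phase multiplies the nonnegative integrand of Eq. 23 by $\cos[\varphi(\kappa)-\varphi(\kappa')]$. For $W\ge V_p$ and $\delta_p\le\pi/2$ we conclude that

$$h_p(0)\ge\left(1-\frac{V_p}W\right)Q_0\cos\delta_p. \tag{32}$$

Within the model, a sufficiently large chirp therefore restores the diffraction limit for any bounded pump divergence, including that of a spatially incoherent pump.

## 4.3 NUMERICAL EXAMPLE

We evaluate the formulas for nominal parameters of type II poled KTP pumped at 405 nm: $\lambda=810$ nm, refractive index 1.8, $D=0.35$ ps/mm and $\rho=0$. For $L=20$ mm and $NA=0.05$, we have $V=10.8\ {\rm mm}^{-1}$, $\ell=0.186$ mm and $N=108$. We choose $W=2V$, which varies a 10 μm poling period by $\pm1.7\%$.

| Crystal | Optics | Detectors | $Q/Q_0$ |
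|---|---|---|---|
| Uniform | $P=1$ | Slow | $\simeq\pi/N=0.029$ |
| Uniform | $P=1$ | Arbitrarily fast | $<0.038$ (Eq. 12) |
| Uniform | Any $P$ | Arbitrarily fast | $<0.50$ (Eq. 18, $\theta=1/2$) |
| Chirped | Eq. 20 | Slow | $5/6=0.83$ (Eq. 25) |

The first and last rows have the same pair rate. Between them, the equivalent area of the PSF falls from about 2900 μm² to 100 μm². The diffraction limit is 84 μm².

A 43 nm filter ($\mu=V/2$) removes at most 1.2% of the pairs. The corrector needs about 1 mm of focal shift per nanometer, and 8.6 waves of spherical aberration at the rim. With the shared corrector, a pump divergence of 1 mrad outside the crystal gives $\cos\delta_p>0.98$.

## 5. DISCUSSION

Reference 1 traced the poor resolution of slow detectors to the narrow range of angles available to each frequency. Its proposed remedy was to combine the frequencies coherently with a fast detector. In terms of Eq. 9, such a detector measures the depth at which a pair was born. A known displacement can be subtracted after detection, but a defocused photon cannot be refocused once it has been counted. Equation 19 shows that fixed optics recover at most a logarithmic part of this loss.

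In a chirped crystal the depth of birth, $z\simeq u/\alpha$, is recorded in the color and direction of the photons. Passive optics can act on these labels before detection. Each frequency in the central part of the band fills the aperture with a nearly flat phase, and forms a sharp image by itself. Adding these images incoherently costs no resolution. Some such broadening is necessary: by Eq. 17, any crystal that reaches a fixed fraction of $Q_0$ must have a phase matching function extending over a range of order $\beta K^2$ or more.

Chirped poling has previously been proposed to increase spatial entanglement [16], and has been used to widen the field of view in upconversion imaging [17]. The compression principle is that of Refs. 12–14. What is added here is the spatial and chromatic corrector, the exact length-independent PSF at full rate, and the proof that uniform crystals cannot match it at any detector speed.

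The results are theoretical, and no experiment or simulation is reported. They assume low gain, a monochromatic pump, $D\ne0$, and an object whose transmission is constant over the band. The construction requires a material whose phase matching can be chirped, such as a poled crystal, in place of the bulk BBO of Ref. 1. Equation 19 is proved for the mismatch of Eq. 1 and for passive shift-invariant optics. It does not cover far-field ghost imaging or time-dependent optics, and we do not claim that the power of its logarithm is optimal.

## REFERENCES

1. J. Reintjes and M. Bashkansky, "Spatial and temporal resolution in entangled ghost imaging," arXiv:1905.09236 (2019).
2. T. B. Pittman, Y. H. Shih, D. V. Strekalov and A. V. Sergienko, Phys. Rev. A **52**, R3429 (1995).
3. P.-A. Moreau et al., "Resolution limits of quantum ghost imaging," Opt. Express **26**, 7528 (2018).
4. J. Schneeloch and J. C. Howell, J. Opt. **18**, 053501 (2016).
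5. M. Gilaberte Basset et al., "Experimental analysis on image resolution of quantum imaging with undetected light through position correlations," arXiv:2306.01884 (2023).
6. J. Brar, C. Li, S. Kulkov, A. Nomerotski and H. Fattahi, "Parallel detection of spatiotemporal photon correlations enables efficient sunlight-driven ghost imaging," arXiv:2612.34369 (2026).
7. H. Kuniyil, A. Ali, M. Rezaee and S. Al-Kuwari, "Spectral filtering and crystal length as control parameters for conditional correlations in quantum imaging," arXiv:2608.16524 (2026).
8. C. Okoth et al., "Idealised EPR states from non-phase matched parametric down conversion," arXiv:1907.09888 (2019).
9. A. Vega et al., "Fundamental resolution limit of quantum imaging with undetected photons," arXiv:2203.06106 (2022).
10. M. H. Rubin, D. N. Klyshko, Y. H. Shih and A. V. Sergienko, Phys. Rev. A **50**, 5122 (1994); M. H. Rubin, Phys. Rev. A **54**, 5349 (1996).
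11. M. Keel and T. Tao, "Endpoint Strichartz estimates," Amer. J. Math. **120**, 955 (1998).
12. J. R. Klauder, A. C. Price, S. Darlington and W. J. Albersheim, "The theory and design of chirp radars," Bell Syst. Tech. J. **39**, 745 (1960).
13. S. E. Harris, "Chirp and compress: toward single-cycle biphotons," Phys. Rev. Lett. **98**, 063602 (2007).
14. S. Sensarn, G. Y. Yin and S. E. Harris, "Generation and compression of chirped biphotons," Phys. Rev. Lett. **104**, 253602 (2010).
15. A. N. Black et al., "Quantum nonlocal aberration cancellation," Phys. Rev. Lett. **123**, 143603 (2019).
16. J. Svozilík, J. Peřina Jr. and J. P. Torres, "High spatial entanglement via chirped quasi-phase-matched optical parametric down-conversion," arXiv:1208.4531 (2012).
17. K. Huang, J. Fang, M. Yan, E Wu and H. Zeng, "Wide-field mid-infrared single-photon upconversion imaging," Nat. Commun. **13**, 1077 (2022).
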